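# A short solution of the inverse conductivity problem on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of V. Michel's theorem that a bordered surface with a $C^3$ conductivity tensor can be reconstructed from its boundary data. The main step is a variational formula that extracts the Dirichlet–Neumann operator of the complex structure from that of the conductivity. It follows from a Jensen inequality for gradients of solutions. One Cauchy integral then gives an atlas of the surface, and Bukhgeim's method gives the remaining scalar coefficient. No theorem on inverse problems is assumed.

*Keywords:* conductivity, Riemann surface, Dirichlet–Neumann operator, similarity principle.
*AMS classification:* 35R30, 30F15, 30G20.

Section 1 fixes the data and states the result of [Mi] as Theorem 1. Section 2 lists the classical tools and builds one family of exponential solutions, which is used twice. Section 3 recovers the Riemann surface and contains the new idea. Section 4 recovers the coefficient and assembles the procedure. Its last subsection, which Theorem 1 does not need, concerns the finite-data uniqueness theorem also stated in [Mi]. We prove that theorem for a connected boundary and show that it can fail for a disconnected one.

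## 1. Conductivity structures

### 1.1. Complex structure and coefficient

Let $\overline M$ be a smooth compact connected oriented surface, with interior $M$ and nonempty oriented boundary $\gamma$. The genus and the number of boundary components are arbitrary. A *conductivity* is an endomorphism $\sigma$ of $T^*\overline M$ such that $a\wedge\sigma b=b\wedge\sigma a$ and $a\wedge\sigma a>0$ for $a\ne0$. We assume that $\sigma$ is $C^3$.

Such a $\sigma$ has zero trace and no real eigenvalue. Hence
$$\sigma=sc,\qquad s=\sqrt{\det\sigma}>0,\qquad c^2=-\mathrm{Id}.$$
Attach an open collar to $\overline M$ and extend $\sigma$ to it. Isothermal coordinates $x+iy$, in which $c\,dx=dy$, exist and are of class $C^{3,1/2}$. They make the enlarged surface an open Riemann surface $X$. In it, $M$ is a relatively compact domain with $C^{3,1/2}$ boundary, and $s$ is $C^3$. We write $d^c=cd=i(\bar\partial-\partial)$.

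### 1.2. The boundary data

Put $\mathcal F=C^{2,1/2}(\gamma)$. By Schauder theory, each $u\in\mathcal F$ has a unique extension $U=E_\sigma u\in C^{2,1/2}(\overline M)$ with
$$d(s\,d^cU)=0. \tag{1}$$
Let $N_\sigma u$ be the pull-back of $d^cU$ to $\gamma$. Let $E_0$ and $N_0$ be the same operators with $s$ replaced by $1$, so that $E_0$ is harmonic extension.

The *boundary data* are $(\gamma,s|_\gamma,N_\sigma)$. They can be read off from the data used in [Mi], namely $\sigma$ along $\gamma$ and $u\mapsto dE_\sigma u|_\gamma$. By continuity in the $C^{2,1/4}$ norm, it suffices to know $N_\sigma$ on smooth functions.

**Theorem 1** (cf. [Mi, §4.8]). *From the boundary data of $(M,\sigma)$, the procedure of §4.2 constructs*

1. *the operator $N_0$;*
2. *a bordered Riemann surface $\overline S$ with boundary $\gamma$, together with an atlas;*
3. *a positive function $s_S$ on $\overline S$.*

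*There is a $C^3$ diffeomorphism $\overline M\to\overline S$, equal to the identity on $\gamma$, that carries $\sigma$ to $s_Sc_S$, where $c_S$ is the complex structure of $S$. In particular, two conductivity structures with the same boundary data differ by a $C^3$ diffeomorphism fixing $\gamma$ pointwise.*

Such diffeomorphisms preserve the data, so nothing more can be recovered.

## 2. Tools on an open Riemann surface

### 2.1. Classical facts

Kusunoki and Sainouchi [KS], extending [GN], proved that *an open Riemann surface carries a holomorphic $1$-form with any prescribed effective divisor and any prescribed periods.* Taking zero periods, we obtain:

- a function $z\in\mathcal O(X)$ with no critical point;
- for each $p\in X$, a function $\Phi_p\in\mathcal O(X)$ such that $\Phi_p(p)=0$ and $d\Phi_p$ has a simple zero at $p$ and no other zero.

We use $z$ as local coordinate everywhere, and put $D=\partial/\partial z$, $\bar D=\partial/\partial\bar z$ and $dA=\frac i2dz\wedge d\bar z$.

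There is a *Cauchy kernel* on $X$ [BS]. This is a function $K(x,y)$, holomorphic off the diagonal, such that $K(x,y)-(z(x)-z(y))^{-1}$ is holomorphic near the diagonal. (It solves an additive Cousin problem on the Stein manifold $X\times X$.) After antisymmetrizing, we may assume $K(y,x)=-K(x,y)$. For $x\in M$, set
$$Tf(x)=\frac1\pi\int_MK(x,y)f(y)\,dA(y),\qquad Bf(x)=\frac1{2\pi i}\int_\gamma K(y,x)f(y)\,dz(y).$$
Set also $\bar Tf=\overline{T\bar f}$ and $\bar Bf=\overline{B\bar f}$. Then $\bar DT=\mathrm{Id}$, and Stokes' theorem gives
$$f=Bf+T\bar Df,\qquad f\in C^1(\overline M). \tag{2}$$

Locally, $T$ is the planar Cauchy transform plus an operator with smooth kernel. It therefore has the usual mapping properties [V, Ch. I]. It is compact on $L^2(M)$, and it is bounded
$$L^{4/3}\to L^2,\qquad L^2\to L^4,\qquad L^4\to C^{0,1/2},\qquad C^{0,1/2}\to C^{1,1/2},\qquad C^{1,1/2}\to C^{2,1/2}, \tag{3}$$
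the Hölder spaces being taken on $\overline M$.

### 2.2. Exponential solutions

Put $\rho=\sqrt s$ and $q=D\bar D\rho/\rho\in C^1(\overline M,\mathbb R)$. The substitution $v=\rho U$ turns (1) into
$$D\bar Dv=qv. \tag{4}$$
The next construction is Bukhgeim's [Bu], which was carried over to surfaces in [GT2]. Compactness is enough to solve the equations, so we need no condition on critical points.

**Lemma 2.** *Let $F\in C^{2,1/2}(\overline M)$ be nonconstant, nowhere zero, and holomorphic in $M$. Put $e_n=(F/\bar F)^n$. For every large integer $n$, equation (4) has exactly one solution $v_n\in C^{2,1/2}(\overline M)$ for which $m_n=F^{-n}v_n$ and $w_n=\bar F^{-n}\bar Dv_n$ satisfy*
$$Bm_n=1,\qquad \bar Bw_n=0. \tag{5}$$
*Moreover $m_n\to1$ uniformly, $\|m_n\|_{C^1}=O(\sqrt n)$, and*
$$m_n=1+T(\bar e_nw_n),\qquad \|w_n\|_2\le2\|\bar T(e_nq)\|_2. \tag{6}$$

**Proof.** In terms of $m$ and $w$, equation (4) reads $\bar Dm=\bar e_nw$, $Dw=e_nqm$. By (2), this system together with (5) is equivalent to
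$$m=1+T(\bar e_nw),\qquad w=\bar T(e_nqm). \tag{7}$$
Eliminating $m$ gives
$$w=\bar T(e_nq)+(\bar Te_nqT)(\bar e_nw).$$

Off a discrete set, $\log F$ is a local coordinate. The Riemann–Lebesgue lemma therefore gives $\int_Me_ng\,dA\to0$ for every $g\in L^1$. Since $\bar T$ is compact, the uniformly bounded operators $\bar Te_n$ tend to $0$ strongly on $L^2$, and hence uniformly on compact sets. Since $qT$ is compact, $\|\bar Te_nqT\|\to0$. Thus for large $n$ the system (7) has a unique solution in $L^2$. It satisfies (6), and $\|w_n\|_2\to0$.

Now apply (3) to (7). First $m_n$ is bounded in $L^4$, so $w_n$ is bounded in $C^{0,1/2}$. Hence $w_n\to0$ in $L^4$, and $m_n\to1$ uniformly. Since $\|e_n\|_{C^{0,1/2}}=O(\sqrt n)$, we get $\|m_n\|_{C^{1,1/2}}=O(\sqrt n)$. One more pass gives $w_n\in C^{1,1/2}$ and $m_n\in C^{2,1/2}$. ∎

## 3. Determination of the complex structure

### 3.1. Anisotropic conductivity

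Sylvester [Sy] introduced the idea of reading the complex structure from the growth of special solutions; see also [ALP]. Henkin and Santacesaria [HS] applied it to surfaces of known genus. They solve a Beltrami equation and a Faddeev-type equation on an algebraic curve, and obtain a possibly singular image of $M$. Michel [Mi] starts from their theorem and computes $N_0$ using Green functions of nodal curves.

The closest work to ours is by Cârstea, Liimatainen and Tzou [CLT]. They prove uniqueness for smooth Schrödinger operators, with potentials more general than ours, on surfaces of unknown topology. They extend the surface and identify the traces of holomorphic functions, using exponential solutions with non-Morse phases and a Carleman estimate with boundary terms. Here Lemma 3 takes the place of that estimate, and it leads to a formula for $N_0$.

Fix a smooth positive $1$-form $d\ell$ on $\gamma$. For $u\in\mathcal F$, the data give the $C^1$ function
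$$\theta u=\frac{du+iN_\sigma u}{d\ell}=2\frac{dz}{d\ell}\,DE_\sigma u\quad\text{on }\gamma.$$

Fix $\varphi\in\mathcal F$ with $\varphi\ge0$. For a nowhere zero $h\in C^1(\gamma)$, put
$$J(h)=\int_\gamma\varphi\,d\arg h-\int_\gamma\log|h|\;N_0\varphi.$$
Then $J(h_1h_2)=J(h_1)+J(h_2)$, and integration by parts gives
$$|J(e^\omega)|\le C\|\omega\|_\infty,\qquad\omega\in C^1(\gamma). \tag{8}$$
If $h$ extends to a $C^1$ function on $\overline M$ that is holomorphic in $M$, Green's formula for $\log|h|$ and $E_0\varphi$ gives Jensen's formula
$$J(h)=2\pi\sum_{h(p)=0}E_0\varphi(p)\ \ge0, \tag{9}$$
where zeros are counted with multiplicity.

Gradients of solutions of (1) satisfy the same inequality up to a constant. The reason is the similarity principle of Carleman, Bers and Vekua [V], a familiar tool in the study of critical points (see [A]). We include its short proof.

**Lemma 3.** *There is a constant $C$ such that $J(\theta u)\ge-C$ for every real $u\in\mathcal F$ with $\theta u$ nowhere zero.*

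**Proof.** Let $g=DE_\sigma u$. Since $u$ is real, (1) reads
$$2s\bar Dg+(\bar Ds)g+(Ds)\bar g=0.$$
Put $a=\bar Dg/g$ where $g\neq0$, and $a=0$ elsewhere. Then $\bar Dg=ag$ and $|a|\le|D\log s|$. By (3), $\omega=Ta$ is continuous and bounded independently of $u$. The function $h=e^{-\omega}g$ satisfies $\bar Dh=0$ in the sense of distributions, so it is holomorphic.

Near $\gamma$ we have $g\ne0$, so $a$ is $C^{0,1/2}$ there, and $\omega$ and $h$ are $C^1$ up to $\gamma$. Therefore
$$J(\theta u)=J(2\,dz/d\ell)+J(e^\omega)+J(h),$$
and (8) and (9) give the result. ∎

The next lemma shows that this bound is sharp up to a constant, whatever profile is prescribed for $\log|\theta u|$.

**Lemma 4.** *Let $\psi\in\mathcal F$ be real and let $\varepsilon>0$. There are real $u_n\in\mathcal F$, with $\theta u_n$ nowhere zero, and positive numbers $t_n\to0$, such that $\|t_n\log|\theta u_n|-\psi\|_\infty<\varepsilon$ and $J(\theta u_n)$ is bounded.*

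**Proof.** Integrating the real parts of holomorphic forms with imaginary periods, we obtain harmonic functions on $X$ with arbitrary conjugate periods. Fix finitely many of them, dual to a basis of $H_1(M,\mathbb Z)$. Adding small multiples of these to $E_0\psi$, we get a real harmonic function $V$ with $\|V|_\gamma-\psi\|_\infty<\varepsilon$ whose conjugate periods lie in $\frac{2\pi}k\mathbb Z$ for some integer $k\ge1$.

The set $DV(\gamma)\subset\mathbb C$ has measure zero. Subtracting $\operatorname{Re}(az)$ from $V$, for a small $a\notin2DV(\gamma)$, we may therefore also assume $DV\ne0$ on $\gamma$. Then
$$F=\exp k\Big(V+i\int d^cV\Big)$$
is single-valued, satisfies the hypotheses of Lemma 2, and has $DF\ne0$ on $\gamma$.

Let $u_n$ be the boundary value of $U_n=\frac1n\operatorname{Re}(F^nm_n/\rho)$, which is a real solution of (1). By Lemma 2, uniformly on $\overline M$,
$$2DU_n=F^n\Big(\frac{DF}{\rho F}\,m_n+\frac1nD\frac{m_n}\rho+\frac{\bar e_n}nD\frac{\bar m_n}\rho\Big)=F^n\Big(\frac{DF}{\rho F}+o(1)\Big).$$
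So for large $n$ we have $\theta u_n=F^n\kappa e^{\omega_n}$, where $\kappa=(\rho F)^{-1}dF/d\ell$ is nowhere zero and $\omega_n\to0$ uniformly.

With $t_n=1/(kn)$, it follows that $t_n\log|\theta u_n|\to V|_\gamma$ uniformly. Since $F$ has no zeros, (9) gives $J(F)=0$. Hence $J(\theta u_n)\to J(\kappa)$ by (8). ∎

**Theorem 5.** *Let $\varphi,\psi\in\mathcal F$ be real, with $\varphi\ge0$. Then*
$$\int_\gamma\psi\,N_0\varphi=\lim_{\varepsilon\downarrow0}\ \inf\Big\{t\int_\gamma\varphi\,d\arg\theta u\ :\ 0<t<\varepsilon,\ \ \big\|t\log|\theta u|-\psi\big\|_\infty<\varepsilon\Big\}, \tag{10}$$
*where $u$ ranges over the real functions in $\mathcal F$ with $\theta u$ nowhere zero. The error at level $\varepsilon$ is $O(\varepsilon)$.*

**Proof.** For every admissible pair $(t,u)$, the definition of $J$ gives
$$\Big|t\int_\gamma\varphi\,d\arg\theta u-\int_\gamma\psi\,N_0\varphi-tJ(\theta u)\Big|\le\varepsilon\int_\gamma|N_0\varphi|.$$
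The infimum of $tJ(\theta u)$ is at least $-C\varepsilon$ by Lemma 3, and at most $0$ by Lemma 4. ∎

The right side of (10) involves only the data. Since $N_0$ is linear and vanishes on constants, (10) gives all of $N_0$. To our knowledge this formula is new.

### 3.2. Conductivity with constant coefficient

Lassas and Uhlmann [LU] showed that $N_0$ determines the Riemann surface. Belishev [Be] realized the surface as the spectrum of its algebra of holomorphic traces. The works [HM] and [Mi] use Cauchy integrals of meromorphic maps, and the unknown poles of these maps lead to the shock-wave analysis of [Mi]. We apply the Cauchy integral to Belishev's algebra, where there are no poles.

Put
$$\mathcal A=\{f\in C^{3,1/2}(\gamma):N_0f=-i\,df\}.$$
The condition says that the antiholomorphic function $\bar DE_0f$ vanishes on $\gamma$, and hence on $M$. So $\mathcal A$ consists exactly of the traces of holomorphic functions of class $C^{3,1/2}(\overline M)$. We identify these functions with their traces.

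Give the space of linear forms on $\mathcal A$ the topology of pointwise convergence, and let $\iota(p)$ denote evaluation at $p\in\overline M$. Call $f\in\mathcal A$ *simple* if it has no zero on $\gamma$ and $\int_\gamma df/f=2\pi i$. For such an $f$, define the linear forms
$$P_f(\zeta):\ g\longmapsto\frac1{2\pi i}\int_\gamma\frac{g\,df}{f-\zeta},\qquad|\zeta|<\min_\gamma|f|. \tag{11}$$
Let $S$ be the set of all these forms, and put $\overline S=S\cup\iota(\gamma)$. Both sets are built from $\gamma$ and $N_0$ alone.

**Proposition 6.** *The maps $P_f^{-1}$ form a holomorphic atlas of $S$. At $\iota(x)$, for $x\in\gamma$, a boundary chart is given by $P\mapsto P(g)$, for any $g\in\mathcal A$ with $dg(x)\ne0$. For these charts, $\iota:\overline M\to\overline S$ is a $C^3$ diffeomorphism, holomorphic in $M$.*

**Proof.** Let $f$ be simple. By the argument principle, $f-\zeta$ has exactly one zero $x(\zeta)$ in $M$, and this zero is simple. Thus $\zeta\mapsto x(\zeta)$ is the inverse of a holomorphic chart of $M$. By the residue theorem, $P_f(\zeta)=\iota(x(\zeta))$.

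Every $p\in M$ equals $x(0)$ for the simple function $f=D\Phi_p$. Hence $S=\iota(M)$. The functions $D\Phi_p$, for $p\in\overline M$, separate points, so the continuous map $\iota$ is a homeomorphism of the compact space $\overline M$ onto $\overline S$.

Finally, if $g\in\mathcal A$ and $dg(x)\ne0$, then $g$ is a $C^{3,1/2}$ chart of $\overline M$ at $x$. The function $z$ is always such a $g$. ∎

By compactness, finitely many elements of $\mathcal A$ embed $\overline S$ in some $\mathbb C^k$. A generic linear projection then embeds it in $\mathbb C^3\subset\mathbb{CP}_3$, if a projective model as in [Mi] is wanted.

## 4. Reconstruction

### 4.1. Isotropic conductivity

We may now regard the Riemann surface $\overline M$ as known, and it remains to find $s$. For this step, see Nachman [Na] in the plane. On surfaces, uniqueness is due to Guillarmou and Tzou [GT1], and reconstruction to Henkin and Novikov [HN]. The papers [CLT] and [Mi] conclude by invoking these two results respectively. We give a direct proof, following Bukhgeim's method [Bu] and its constructive planar version [NS].

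Let $\beta$ be the pull-back of $d^c\rho/\rho$ to $\gamma$. The solution of (4) with boundary value $f$ is $v=\rho E_\sigma(f/\rho)$. On $\gamma$ it satisfies
$$d^cv=\rho N_\sigma(f/\rho)+f\beta,\qquad 2\bar Dv\,d\bar z=df-i\,d^cv. \tag{12}$$
We find $\beta$ by testing with oscillating functions, as in [KV]. Let $\chi$ map each component of $\gamma$ diffeomorphically onto the unit circle.

**Lemma 7.** *For every $\varphi\in\mathcal F$,*
$$\int_\gamma\varphi\beta=\lim_{k\to\infty}\int_\gamma\varphi\chi^{-k}\big(N_0\chi^k-\rho N_\sigma(\chi^k/\rho)\big).$$

**Proof.** Put $h_k=E_0(\varphi\chi^{-k})$ and $y_k=\rho E_\sigma(\chi^k/\rho)$. By Green's formula, (12) and the symmetry of $N_0$, the left side minus the $k$-th integral equals $4\int_Mqh_ky_k\,dA$.

Both sequences are uniformly bounded, by the maximum principle. The Riemann–Lebesgue lemma, applied to the Poisson kernel, shows that $h_k\to0$ pointwise in $M$. Dominated convergence finishes the proof. ∎

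By (12), the conditions (5) are now known linear equations for the boundary value $v_n|_\gamma\in\mathcal F$. By Lemma 2, they have exactly one solution when $n$ is large. So the data give $w_n|_\gamma$.

Fix $p\in M$. The sets $\{x\in\gamma:e^{i\alpha}d\Phi_p/d\ell\in\mathbb R\}$, for $0\le\alpha<\pi$, are pairwise disjoint. All but countably many therefore have length zero. Choose such an $\alpha$ and put $\Phi=e^{i\alpha}\Phi_p$. Then the derivative of $\operatorname{Im}\Phi$ along $\gamma$ is nonzero almost everywhere.

**Proposition 8.** *With $F=e^\Phi$ in Lemma 2,*
$$q(p)=\lim_{n\to\infty}\frac{i\,n\,|D^2\Phi(p)|}{2\pi}\int_\gamma w_n\,d\bar z. \tag{13}$$

**Proof.** Here $e_n=e^{n(\Phi-\bar\Phi)}$, and $|D\Phi|$ is comparable on $\overline M$ to the distance $r$ from $p$. Stokes' theorem, (6) and the antisymmetry of $K$ give
$$\frac i2\int_\gamma w_n\,d\bar z=\int_Me_nqm_n\,dA=\int_Me_nq\,dA-\int_MT(e_nq)\,\bar e_nw_n\,dA. \tag{14}$$

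*The first term.* Let $\xi$ be a smooth cutoff with small support, equal to $1$ near $p$. Stationary phase, in a coordinate $\zeta$ with $\Phi=\zeta^2$, gives
$$n\int_Me_n\xi\,dA\to\frac\pi{|D^2\Phi(p)|}.$$
The function $g=(q-q(p)\xi)/D\Phi$ is bounded and $C^1$ off $p$, and $Dg=O(1/r)$ is integrable. Since $De_n=ne_nD\Phi$, integration by parts gives
$$n\int_Me_n\big(q-q(p)\xi\big)\,dA=\frac i2\int_\gamma e_ng\,d\bar z-\int_Me_nDg\,dA.$$
Both integrals on the right tend to $0$ by the Riemann–Lebesgue lemma; for the first we use the choice of $\alpha$. Thus
$$n\int_Me_nq\,dA\to\frac{\pi q(p)}{|D^2\Phi(p)|}.$$

*The second term.* Put $W=1+n|D\Phi|^2$ and $G=-qD\Phi/W$. Direct differentiation gives
$$e_nq=\bar D(e_nG)+e_nR,\qquad R=\frac qW-\bar DG,\qquad|R|\le\frac CW.$$
Hence, by (2),
$$T(e_nq)=e_nG-B(e_nG)+T(e_nR).$$
Integration in polar coordinates gives $\|G\|_2=O(n^{-1}\sqrt{\log n})$ and $\|R\|_{4/3}=O(n^{-3/4})$. On $\gamma$ we have $G=O(1/n)$, so
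$$|B(e_nG)|\le Cn^{-1}\big(1+|\log\operatorname{dist}(\cdot,\gamma)|\big).$$
With (3), these bounds give $\|T(e_nq)\|_2=O(n^{-3/4})$.

Replacing $\Phi$ by $-\Phi$ and conjugating gives the same bound for $\bar T(e_nq)$, and hence for $w_n$ by (6). The last integral in (14) is therefore $O(n^{-3/2})$. ∎

### 4.2. The procedure

**Proof of Theorem 1.** Starting from $(\gamma,s|_\gamma,N_\sigma)$, proceed as follows.

1. Compute $N_0$ by (10).
2. Form $\mathcal A$, and build $\overline S$ and its atlas by (11). Proposition 6 identifies $\overline S$ with $\overline M$ through $\iota$.
3. Take for $X$ a collar neighbourhood of $\overline S$ in its double, and choose $z$, $K$ and the $\Phi_p$ on it. This is allowed because §2 and §4.1 do not depend on how $\overline M$ was extended.
4. Compute $\beta$ by Lemma 7, solve the linear equations (5) on $\gamma$, and obtain $q$ by (13).
5. Solve $D\bar D\rho=q\rho$ on $\overline S$ with boundary value $\sqrt{s|_\gamma}$, and put $s_S=\rho^2$.

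The last problem has a unique solution because (4) is equivalent to (1). Hence $s_S\circ\iota=s$. Since $\iota$ is holomorphic, $\iota_*\sigma=s_Sc_S$.

If $(M',\sigma')$ has the same data, the procedure returns the same pair $(\overline S,s_S)$. Then $\iota'^{-1}\circ\iota$ is the required diffeomorphism. ∎

The formulas are exact. We make no claim about their numerical stability.

### 4.3. Complement: finitely many measurements

In [Mi, §3.3], following [HM], the statement below is given without assuming that $\gamma$ is connected, but assuming that the forms $\partial E_0u_j$ have no common zero on either surface. It is false in that generality. For connected $\gamma$ it holds even without the assumption on zeros.

**Proposition 9.** *Let $M$ and $M'$ be bordered Riemann surfaces, with $s=s'=1$ and the same oriented connected boundary $\gamma$. Let $u_0,\dots,u_n\in C^\infty(\gamma)$ satisfy $\theta u_j=\theta'u_j$. Suppose that $\theta u_0$ is nowhere zero and that $(\theta u_j/\theta u_0)_{1\le j\le n}$ embeds $\gamma$ in $\mathbb C^n$. Then the identity of $\gamma$ extends to an isomorphism $\overline M\to\overline{M'}$.*

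**Proof.** Put $f_j=\partial E_0u_j/\partial E_0u_0$. We may assume that $f_1$ is nonconstant. Let $U$ be a nonconstant function among $\operatorname{Re}E_0u_0$ and $\operatorname{Im}E_0u_0$. Define
$$H=(f_1,\dots,f_n,\partial U/df_1):M\to(\mathbb{CP}_1)^{n+1},$$
and define $U'$ and $H'$ in the same way on $M'$. Since $N_0$ and $N_0'$ are real operators, $\partial U$ and $\partial U'$ agree on $\gamma$.

At each point of $\gamma$ some $f_j$ is a chart. Since the orientations agree, $(f_j')^{-1}\circ f_j$ is a biholomorphism of one-sided neighbourhoods that fixes $\gamma$. A holomorphic function vanishing on a boundary arc is zero. These maps therefore patch to an isomorphism $\tau$ of collars, and $H'\circ\tau=H$. Take a curve $\gamma_1$ parallel to $\gamma$, so close to it that $H$ embeds $\gamma_1$. Let $M_1\Subset M$ and $M_1'\Subset M'$ be bounded by $\gamma_1$ and $\tau(\gamma_1)$.

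The irreducible germs of complex curves in $(\mathbb{CP}_1)^{n+1}$, with their local normalizations as charts, form a disjoint union of Riemann surfaces. These are Weierstrass's analytic configurations. The maps $H$ and $H'$ lift to holomorphic maps $\pi$ and $\pi'$ into a single component $\Sigma$, with $\pi'\circ\tau=\pi$.

The curve $\delta=\pi(\gamma_1)$ is an embedded circle. The number of preimages in $M_1$, counted with multiplicity, is locally constant off $\delta$, and increases by one on crossing $\delta$ from right to left. So $\Sigma\setminus\delta$ has exactly two components, $\Sigma_+$ on the left and $\Sigma_-$ on the right. Call the corresponding degrees $k+1$ and $k$.

Suppose $k\ge1$. Then $\Sigma=\pi(\overline{M_1})$ is compact. The coordinates $\zeta_j$ of $(\mathbb{CP}_1)^{n+1}$ give a meromorphic form $\eta=\zeta_{n+1}\,d\zeta_1$ on $\Sigma$, with $\pi^*\eta=\partial U$. So $\eta$ is holomorphic and nonzero. On each of $\Sigma_\pm$, the mean of $U$ over the fibres in $M_1$ is a primitive of $2\operatorname{Re}\eta$. Since $\delta$ is connected, the two primitives differ by a constant along it. Thus $\operatorname{Re}\eta$ is exact on a compact surface, which forces $\eta=0$, a contradiction.

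Hence $k=0$, and $\pi:M_1\to\Sigma_+$ is an isomorphism. So is $\pi':M_1'\to\Sigma_+$, and $(\pi'|_{M_1'})^{-1}\circ\pi$ extends $\tau$. ∎

**A counterexample with two boundary components.** Let $\wp$ be the Weierstrass function of $\mathbb Z+i\mathbb Z$, and consider the sublattices
$$L=2\mathbb Z+i\mathbb Z,\qquad L'=2\mathbb Z+(1+i)\mathbb Z.$$
For small $r$, let $M$ and $M'$ be $\mathbb C/L$ and $\mathbb C/L'$ with the discs $|t|\le r$ and $|t-1|\le2r$ removed.

The functions $\operatorname{Re}\wp$, $\operatorname{Re}\wp^2$ and $\operatorname{Re}\wp'$ are harmonic on both surfaces and have the same Cauchy data. Their differentials have no common zero, because the zeros of $\wp'$ are simple.

The associated map is $(2\wp,\wp''/\wp')$. It embeds a small punctured disc about $0$: there $\wp$ is an immersion that identifies only $t$ and $-t$, while $\wp''/\wp'$ is odd and nonzero. By periodicity it embeds the two boundary circles together.

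An isomorphism $\overline M\to\overline{M'}$ fixing $\gamma$ would preserve $dt$. This is impossible, since the periods of $dt$ form $L$ on $M$ and $L'$ on $M'$.

The example does not affect Theorem 1, which uses the whole operator.
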